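\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\K}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tP}{\tilde\Phi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Leff}{L_{\rm eff}}

\title{Stable and causal Schwinger-Keldysh hydrodynamics\\ at every order in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Schwinger-Keldysh effective action for a relativistic charged fluid, given to any finite order in derivatives, has a stable and causal completion. The given action may contain arbitrary non-linear terms, couplings to the background metric and gauge field, and non-Gaussian noise. We assume parity and time reversal, a stable equation of state with subluminal sound, and positive viscosities and conductivity, on a compact range of states. The completion is a local Langevin system with finitely many gapped fields and Gaussian white noise. Its action has exact dynamical Kubo-Martin-Schwinger symmetry and a non-negative imaginary part. It is linearly stable in every inertial frame, and its non-linear equations are symmetric hyperbolic and causal in an open neighbourhood of local equilibrium. Eliminating the gapped fields at tree level returns the given action, up to a change of hydrodynamic frame.
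\end{abstract}

\section{Introduction}

Relativistic hydrodynamics describes thermal matter at long wavelengths through an expansion in derivatives. The Schwinger-Keldysh (SK) formalism~\cite{SK} organises this expansion, together with thermal fluctuations, into an effective action. A dynamical Kubo-Martin-Schwinger (KMS) symmetry of the action enforces the fluctuation-dissipation theorems for all correlation functions. At a given order the action contains hydrostatic coefficients, transport coefficients, and coefficients of non-Gaussian noise that do not appear in the constitutive relations~\cite{JK20}.

A truncation of this expansion is in general neither stable nor causal~\cite{HL}. The usual classical remedies are the relaxing fields of M\"uller, Israel and Stewart (MIS)~\cite{MIS} and the frames of Bemfica, Disconzi, Noronha and Kovtun (BDNK)~\cite{BDNK}. Jain and Kovtun~\cite{JK} carried the first remedy over to the SK formalism. They found actions that realise KMS symmetry non-linearly and whose linear modes are stable and causal. They also showed that the direct SK version of BDNK theory has noise of the wrong sign. Their models are minimal, and they left completeness at second order open. They pointed out an obstacle to it: one allowed second-order term already brings back an unstable mode, and a repair by higher derivatives moves the problem to the next order.

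Linear fluctuations in causal theories are treated in~\cite{MHGN,GMH}. The closest non-linear result is due to Mullins, Hippert and Noronha~\cite{MHN}. They built stochastic actions with KMS symmetry from the generating current of a divergence-type theory~\cite{GL}, and gave conditions on that current for non-linear causality. They did not determine which derivative expansions arise in this way. Amoretti, Anselmi and Brattan~\cite{AAB} studied an inverse problem for charge transport with one relaxing vector, through second order, and found that their class of SK embeddings restricts the transport coefficients. Brants~\cite{Brants} showed that a dissipative analytic dispersion relation with subluminal sound is the slowest mode, at small wavevector, of some causal retarded function. That construction is linear and provides neither a local action nor noise.

In this work we solve the inverse problem at every order, for the full non-linear action with sources. Given a hydrodynamic SK action, we construct a stable and causal action of divergence type that reproduces it. The precise statement is the theorem in section~\ref{sec:hydro}. The new action has Gaussian noise even when the given one does not.

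The main difficulty is that a field introduced to stand for a derivative is itself driven by every vertex in which it appears. This feeds high-order vertices back into low orders. We avoid the feedback with fields that are coupled in one direction only, and that come in pairs exchanged by KMS symmetry. Several ingredients have precedents. Replacing higher derivatives by first-order hyperbolic systems is a known technique~\cite{KB}, and one-way couplings are familiar from cascaded open systems~\cite{cascade}. We make the vorticity an independent field as in spin hydrodynamics~\cite{spin}, using the Killing transport identities~\cite{Geroch}. Our decomposition of the given action is a version of those in~\cite{second,JK20}, with the hydrostatic sector of~\cite{static}.

Section~\ref{sec:diffusion} develops the construction for diffusion, and section~\ref{sec:full} extends it to hydrodynamics. Section~\ref{sec:discussion} discusses consequences and limitations. The appendices prove two facts used in both models.

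\medskip\noindent\textsc{Notation:} Spacetime has dimension $d+1$, with $d\geq2$ and mostly plus signature. The curvature convention is $[\nabla_\lambda,\nabla_\mu]\beta_\nu=R_{\lambda\mu\nu\rho}\beta^\rho$. We write $\beta^\mu=u^\mu/T$ and $\alpha=\mu/T$, and omit the label ``$r$'' on physical fields. Norms, transposes and matrix products refer to components in an orthonormal rest frame of $u^\mu$, with the Euclidean inner product. All matrices commute with rotations of this frame, so they are covariant functions of $u^\mu$. We use the classical limit of KMS symmetry with $\Theta={\rm PT}$, and assume parity, so that no Levi-Civita tensor appears.

\section{Causal completion of diffusion}
\label{sec:diffusion}

We start with one conserved charge in a medium with constant $\beta^\mu$. The algebra of sections~\ref{sec:action}--\ref{sec:stable} will be reused for hydrodynamics, so there we write $\nabla$ and allow $\beta^\mu$ to vary.

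\subsection{Theory of diffusion}
\label{sec:target}

The dynamical fields are $\alpha$ and $\varphi_a$, and the sources are $A_\mu$ and $A_{a\mu}$. The action depends on $\alpha$, the field strength $F$, and
\begin{equation}
 \Phi_{a\mu}=A_{a\mu}+\partial_\mu\varphi_a,\qquad
 z_\mu=\partial_\mu\alpha+\beta^\lambda F_{\lambda\mu},\qquad
 \tP=\Phi_a+iz .
\end{equation}
Equilibrium is the condition $z=0$.

A \emph{local expression} is a covariant polynomial in $\Phi_a$, $z$, $F$ and their derivatives, with coefficients that depend smoothly on the thermodynamic state. Its \emph{order} counts derivatives, with $\Phi_a$, $z$ and $F$ each of order one. We write $O_N$ for terms of order at least $N$, and $\simeq$ for equality up to the divergence of a local vector. An expression is \emph{algebraic} if it contains no $a$-type fields and no derivatives of dynamical fields. The algebraic variables of positive order are denoted by $h$. Here $h=(F,\partial F,\ldots)$, and only finitely many of them will enter.

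The KMS transformation is
\begin{equation}
 \alpha\to\alpha,\quad A\to A,\quad A_a\to A_a+i\beta^\lambda\partial_\lambda A,\quad
 \varphi_a\to-\varphi_a-i(\alpha-\alpha_0-\beta\cdot A),
\end{equation}
with $\alpha_0$ constant and the right-hand sides evaluated at $-x$. On local expressions it acts as the involution $\K$ that exchanges $\Phi_a$ with $\tP$ and reverses the signs of $\partial$, $F$ and $z$. A \emph{hydrodynamic Lagrangian of order $N$} is a sum $L$ of local scalars of orders $1,\ldots,N$ such that
\begin{equation}
 L|_{\Phi_a=0}=0,\qquad L[-\Phi_a]=-L[\Phi_a]^*,\qquad \K L\simeq L.
 \label{eq:SK}
\end{equation}
The second condition says that $iL$ is a real polynomial in $i\Phi_a$ and the physical fields. First-order transport corresponds to $N=2$.

The first-order part of $L$ is $n\,u\cdot\Phi_a$, where $n=\partial p/\partial\mu$ and $p$ is the pressure. Its second-order part contains a term $i\Phi_a\cdot D\,\Phi_a$, which defines a real symmetric matrix $D$ with $D^{ij}=T\sigma\delta^{ij}$. We assume $\chi=\partial n/\partial\mu>0$ and $\sigma>0$ on a compact range of states, and assume no sign for any other coefficient. By appendix~\ref{app:frame}, a change of frame that preserves \eqref{eq:SK} makes all of $D$ positive definite. We suppose that this has been done.

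\paragraph{Counting factors:}
Let $I_a$, $\tilde I$ and $I_z$ be the ideals generated by $\Phi_a$, $\tP$ and $z$ respectively, together with their derivatives. Let $\fm$ be the ideal of expressions of positive order. Thus $\fm^q$ consists of sums of terms with at least $q$ factors of positive order. By appendix~\ref{app:data}, the symmetrised derivatives of $\Phi_a$ and $\tP$ are part of a system of independent polynomial coordinates. It follows that
\begin{equation}
 I_a\cap\tilde I=I_a\tilde I,\qquad I_a\cap\fm^2=I_a\fm,\qquad \tilde I\cap\fm^2=\tilde I\fm .
 \label{eq:ideals}
\end{equation}
For $q\geq2$ we define $\cD_q=I_a\tilde I\,\fm^{q-2}$. Its elements have order at least $q$, and it is preserved by differentiation and by $\K$.

\paragraph{Free-energy current:}
Write $\K L=L+\partial\cdot U$. Applying $\K$ gives $\partial\cdot\K U=\partial\cdot U$, so by averaging we may take $\K U=U$. Now set $\tP=0$. Since $\K L\in\tilde I$, and $L$ is imaginary at $\Phi_a=-iz$, we obtain
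\begin{equation}
 L|_{\Phi_a=-iz}=-i\,\partial\cdot\cN,\qquad \cN=\operatorname{Re}(-iU)|_{\Phi_a=-iz}.
 \label{eq:N}
\end{equation}
The left-hand side lies in $I_z$. Modulo $I_z$ every expression in the physical fields is algebraic, and $\K$ multiplies it by $(-1)^{\rm order}$. Hence there is a real algebraic vector $V$, containing only even orders, such that
\begin{equation}
 \cN-V\in I_z,\qquad \partial\cdot V\in I_z,\qquad V^\mu=p\beta^\mu+O_2 .
 \label{eq:V}
\end{equation}

\paragraph{Hydrostatic action:}
By the chain rule, $\partial\cdot V-(\partial V^\mu/\partial\alpha)z_\mu$ is algebraic. It also lies in $I_z$. Every derivative of $z$ is a combination of totally symmetrised derivatives of $z$ and of derivatives of its curl ${\rm d}z=\beta^\lambda\partial_\lambda F$. At a point, the former can be set to zero by choosing the derivatives of $\alpha$, which changes no algebraic quantity. The expression therefore equals $\sum_k c_k\cdot\partial^k{\rm d}z$ with algebraic $c_k$. We define
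\begin{equation}
 L_V=\frac{\partial V^\mu}{\partial\alpha}\Phi_{a\mu}+\sum_k c_k\cdot\partial^k{\rm d}\Phi_a .
 \label{eq:LVdiff}
\end{equation}
The second term does not involve $\varphi_a$. The Lagrangian $L_V$ is real, is linear in $\Phi_a$, and contains only odd orders. It satisfies
\begin{equation}
 L_V|_{\Phi_a=z}=\partial\cdot V,\qquad\text{and hence}\qquad \K L_V=L_V+i\,\partial\cdot V.
 \label{eq:LVprop}
\end{equation}

Write $\cN-V=\sum_k b_k\cdot\partial^kz$, and let $\Delta=L-L_V-\partial\cdot(\sum_k b_k\cdot\partial^k\Phi_a)$. This vanishes at $\Phi_a=0$. By \eqref{eq:N} and \eqref{eq:LVprop} it also vanishes at $\Phi_a=-iz$. Then \eqref{eq:ideals} gives
\begin{equation}
 L\simeq L_V+\Delta,\qquad \Delta\in\cD_2 .
 \label{eq:decomp}
\end{equation}
We keep $L_V$ unchanged and generate $\Delta$ from gapped fields.

\subsection{Gapped fields and effective action}
\label{sec:action}

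We add fields $\xi=(y,s,w,s',w')$ and their partners $\xi_a$, and write $\tilde\xi=\xi_a+i\xi$. The field $y$ has the index structure of the current, so that $y\cdot\Phi_a$ is a scalar. Each $f\in\{s,w,s',w'\}$ is a list $(f_0,\ldots,f_{N-2})$, where $f_j$ carries the indices of $y$ and $j$ further symmetric indices. For constants $m,\tau>0$, define symmetric matrices $B^\mu$ and $C^\mu$ by
\begin{equation}
 f\cdot B^\mu\ell_\mu f=3\ell_t|f|^2+2\sum_{j}f_{j+1}\cdot(\ell\otimes f_j),\qquad
 \xi\cdot C^\mu\xi=m\,u^\mu|y|^2+\tau\sum_f f\cdot B^\mu f .
 \label{eq:C}
\end{equation}
We call a non-zero covector \emph{causal} if $\ell_t\equiv u^\mu\ell_\mu\geq|\vec\ell\,|$. For such a covector $|\ell|\leq\sqrt2\,\ell_t$, so
\begin{equation}
 f\cdot B^\mu\ell_\mu f\geq(3-2\sqrt2)\,\ell_t|f|^2 .
 \label{eq:Bpos}
\end{equation}

The completed Lagrangian is
\begin{equation}
 L_c=L_V+\xi\cdot J\Phi_a-\xi_a\cdot Jz-\xi_a\cdot\cK\xi+i\,\xi_a\cdot M\tilde\xi,\qquad
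 \cK=C^\mu\nabla_\mu+\tfrac12(\nabla_\mu C^\mu).
 \label{eq:Lc}
\end{equation}
For diffusion, $J=\iota$ is the embedding into the $y$ component. In hydrodynamics $J$ will have a further term linear in $\xi$. The real matrix $M$ is a function of the state, of $\xi$ and of $h$, with value $M_0$ at $\xi=h=0$.

The imaginary part of $L_c$ is $\xi_a\cdot M\xi_a$. When $M+M^{\rm T}>0$, the action describes the Langevin equation
\begin{equation}
 (\cK+M)\xi+Jz=\theta,\qquad \langle\theta(x)\theta(x')\rangle=(M+M^{\rm T})\,\delta(x-x'),
\end{equation}
coupled to the conservation law.

\paragraph{KMS symmetry:}
Let $S$ fix $y$ and exchange $s\leftrightarrow w$ and $s'\leftrightarrow w'$. We extend $\K$ by
\begin{equation}
 \xi\to S\xi,\qquad \xi_a\to-S\tilde\xi,\qquad\text{so that}\qquad\tilde\xi\to-S\xi_a .
\end{equation}
Without $S$, this is the transformation of relaxing fields found in~\cite{JK,MHGN}. The operator $\cK$ is antisymmetric under integration by parts. Substituting $\xi=-i(\tilde\xi-\xi_a)$ and $z=-i(\tP-\Phi_a)$ therefore gives
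\begin{equation}
 L_c\simeq L_V+i\left[\xi_a\cdot(\cK+M)\tilde\xi+\xi_a\cdot J\tP-\tilde\xi\cdot J\Phi_a\right].
 \label{eq:manifest}
\end{equation}
The map $\K$ exchanges the last two terms and reverses the sign of $\cK$. Hence $\K L_c\simeq L_c$ exactly, provided that
\begin{equation}
 M=M^\star\equiv S(\K M)^{\rm T}S .
 \label{eq:star}
\end{equation}

\subsection{Matching the derivative expansion}
\label{sec:match}

Assign order one to $\xi$ and $\xi_a$, and suppose that $M_0+M_0^{\rm T}>0$. At lowest order the equations for these fields are linear algebraic equations with the invertible matrices $M_0$ and $M_0^{\rm T}$. They therefore have a unique solution as a formal series of local expressions. Substituting it into $L_c$ defines $\Leff$.

By uniqueness, $\xi_a$ vanishes when $\Phi_a=0$, so $\xi_a\in I_a$. Also by uniqueness, the solution is covariant under $\K$ and under the conjugation in \eqref{eq:SK}. Hence $\tilde\xi\in\tilde I$, and $\Leff$ satisfies \eqref{eq:SK}.

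Modulo $\fm^2$, derivatives commute with each other and with functions of the state. The equations become
\begin{equation}
 (C\cdot\nabla+M_0)\tilde\xi=-\iota\tP,\qquad(-C\cdot\nabla+M_0^{\rm T})\xi_a=\iota\Phi_a .
 \label{eq:linear}
\end{equation}
By \eqref{eq:ideals}, the neglected terms lie in $\tilde I\fm$ and $I_a\fm$ respectively. Inserting the solution into \eqref{eq:manifest} gives
\begin{equation}
 \Leff\simeq L_V+i\,\Phi_a\cdot Z(\nabla)\tP \pmod{\cD_3},\qquad
 Z(\nabla)=\iota^{\rm T}(C\cdot\nabla+M_0)^{-1}\iota .
\end{equation}

\paragraph{Terms with two factors:}
Integrating by parts in \eqref{eq:decomp}, we have $\Delta\simeq i\Phi_a\cdot Z_*(\nabla)\tP$ modulo $\cD_3$, for a real matrix polynomial $Z_*$. Up to a divergence and $\cD_3$, the map $\K$ transposes $Z_*$. Since $\K\Delta\simeq\Delta$, we may take $Z_*=Z_*^{\rm T}$. Its constant term is $D$. We must arrange that $Z=Z_*+O(\nabla^{N-1})$.

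Let $e$ embed the space of $y$ as the component $f_0$. We take the non-zero blocks of $M_0$ to be
\begin{equation}
\begin{gathered}
 M_{yy}=D^{-1},\qquad M_{ff}=1,\qquad M_{ys}=G,\qquad M_{wy}=G^{\rm T},\\
 M_{sy}=M_{s'y}=\varepsilon e,\qquad M_{yw}=M_{yw'}=\varepsilon e^{\rm T},
\end{gathered}
\label{eq:M0}
\end{equation}
with a constant $\varepsilon>0$ and a matrix $G$ to be chosen. This satisfies \eqref{eq:star}. The field $s'$ is driven by $y$ but does not act on it, and the reverse holds for $w'$.

With $Q=(1+\tau B\cdot\nabla)^{-1}$, the first equation in \eqref{eq:linear} gives $\tilde s=\tilde s'=-\varepsilon Qe\tilde y$, $\tilde w=-QG^{\rm T}\tilde y$ and $\tilde w'=0$. Therefore
\begin{equation}
 Z^{-1}=D^{-1}+m\nabla_t-\varepsilon\,GQe-\varepsilon\,(GQe)^{\rm T}.
 \label{eq:Zinv}
\end{equation}
Let $\nabla^j$ denote the symmetrised $j$-th derivative. By \eqref{eq:C}, the $j$-th component of $Qe$ is $(-\tau\nabla)^j$ plus higher powers of $\tau\nabla$. This triangular relation can be inverted. There are matrices $R_j$, independent of $\tau$, with
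\begin{equation}
 R_jQe=(\tau\nabla)^j+O(\nabla^{N-1}),\qquad 0\leq j\leq N-2 .
\end{equation}
Now define $W_j$ and $G$ by
\begin{equation}
 Z_*^{-1}-D^{-1}-m\nabla_t=\sum_{j=1}^{N-2}W_j\nabla^j+O(\nabla^{N-1}),\qquad
 G=-\frac1{2\varepsilon}\sum_{j=1}^{N-2}\tau^{-j}W_jR_j .
 \label{eq:G}
\end{equation}
Each $W_j\nabla^j$ is a symmetric matrix, so \eqref{eq:Zinv} gives $Z=Z_*+O(\nabla^{N-1})$.

It remains to check positivity. We have
\begin{equation}
 \xi\cdot M_0\xi=y\cdot D^{-1}y+\sum_f\left(|f|^2+\varepsilon\,y\cdot f_0\right)+y\cdot G(s+w).
\end{equation}
Choose $\varepsilon^2$ below the smallest eigenvalue of $D^{-1}$ on the range of states. The form is then positive definite at $G=0$. Since $G=O(1/\tau)$ uniformly, it is positive definite for all large $\tau$. We fix such a $\tau$. This can be done for any $m$.

\paragraph{Terms with more factors:}
The primed fields now record the derivatives of $\Phi_a$ and $\tP$. From \eqref{eq:linear},
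\begin{equation}
 \tilde s'=\varepsilon\,Q(\nabla)e\,Z(\nabla)\tP,\qquad
 w'_a=-\varepsilon\,Q(-\nabla)e\,Z(-\nabla)\Phi_a,\qquad s'_a=\tilde w'=0 ,
\end{equation}
modulo $\fm^2$. In particular $w'=iw'_a$ and $s'=-i\tilde s'$. Since $Z(0)=D$ is invertible, these relations are again triangular. So there are real matrices $P_j$ and $\tilde P_j$, smooth in the state, such that for $j\leq N-2$
\begin{equation}
 \nabla^j\Phi_a\approx P_jw'_a,\qquad \nabla^j\tP\approx\tilde P_j\tilde s',\qquad
 i\nabla^j\Phi_a\approx P_jw',\qquad i\nabla^j\tP\approx-\tilde P_js' .
 \label{eq:proxy}
\end{equation}
The errors lie in $\fm^2+O_N$. In the first two relations they lie in $I_a\fm+O_N$ and $\tilde I\fm+O_N$ respectively. These relations hold for every $M$ with the same $M_0$.

We proceed by induction on the number of factors. Suppose that $M=M^\star$ and
\begin{equation}
 L-\Leff\simeq\Delta_q+O_{N+1},\qquad\Delta_q\in\cD_q .
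 \label{eq:induct}
\end{equation}
We have shown this for $q=3$ with $M=M_0$. Discarding orders above $N$ and using the reality condition, we can write
\begin{equation}
 \Delta_q=i\sum_{j,k}\nabla^j\Phi_a\cdot E_{jk}\,\nabla^k\tP .
\end{equation}
Here $E_{jk}$ is a real polynomial in $h$, $i\nabla^l\Phi_a$ and $i\nabla^l\tP$, and each of its monomials has at least $q-2$ factors.

Replace the two outer factors using the first two relations in \eqref{eq:proxy}, and the arguments of $E_{jk}$ using the last two. The result has the form $i\xi_a\cdot E\tilde\xi$, where $E$ is a real polynomial in $\xi$ and $h$ with no constant term. Let $\delta M=\frac12(E+E^\star)$, and consider the family $M+r\,\delta M$ with $0\leq r\leq1$. The action is stationary in $\xi$ and $\xi_a$, so
\begin{equation}
 \frac{d\Leff}{dr}\simeq i\,\xi_a\cdot\delta M\,\tilde\xi
 =\tfrac12(\Delta_q+\K\Delta_q)\pmod{\cD_{q+1}+O_{N+1}} .
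\end{equation}
The last step uses \eqref{eq:proxy} and the covariance of the solution under $\K$. Both $L$ and $\Leff$ are KMS invariant, so $\K\Delta_q\simeq\Delta_q+O_{N+1}$. Integrating over $r$ shows that $M+\delta M$ satisfies \eqref{eq:induct} with $q+1$ in place of $q$. Since $\cD_{N+1}\subset O_{N+1}$, finitely many steps give
\begin{equation}
 \Leff\simeq L+O_{N+1}.
 \label{eq:matched}
\end{equation}

Finally, multiply $M-M_0$ by a smooth function of $|\xi|^2+|h|^2$ that takes values in $[0,1]$, equals one near zero, and has small support. This preserves \eqref{eq:star} and \eqref{eq:matched}. It makes $M+M^{\rm T}$ positive definite for all $\xi$ and $h$.

As an example, take the non-Gaussian vertex $\Delta_4=i\vartheta(\Phi_{ai}\tP_i)^2$ at $N=4$, which is of the kind studied in~\cite{JK20}. To leading order $w'_{a0i}=-\varepsilon T\sigma\Phi_{ai}$ and $\tilde s'_{0i}=\varepsilon T\sigma\tP_i$. The vertex is generated by the Gaussian term
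\begin{equation}
 i\,\xi_a\cdot\delta M\,\tilde\xi=\frac{i\vartheta}{(\varepsilon T\sigma)^4}\,(w'_{0j}s'_{0j})\,w'_{a0i}\tilde s'_{0i},
\end{equation}
for either sign of $\vartheta$.

\subsection{Stability and causality}
\label{sec:stable}

The classical equations follow by varying $L_c$ with respect to the dynamical $a$-fields and then setting all $a$-fields to zero. With $\psi=(\alpha,\xi)$, \eqref{eq:LVdiff} and \eqref{eq:Lc} give
\begin{equation}
 \nabla_\mu\frac{\partial\cX^\mu}{\partial\psi}=\text{a function of $\psi$ and the sources},\qquad
 \cX^\mu=V^\mu+y^\mu\alpha+\tfrac12\xi\cdot C^\mu\xi .
 \label{eq:div}
\end{equation}
The principal part is the symmetric matrix $\cH^\mu=\partial^2\cX^\mu/\partial\psi\,\partial\psi$. In particular it does not involve $M$.

We use the following standard result~\cite{GL,Kato}. Suppose that, on an open set of states,
\begin{equation}
 \cH^\mu\ell_\mu>0\qquad\text{for every causal }\ell .
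 \label{eq:causal}
\end{equation}
Then the system is symmetric hyperbolic with respect to every spacelike hypersurface, and its Cauchy problem is locally well posed in Sobolev spaces of index greater than $d/2+1$. While a solution stays in this set, its value at a point depends only on the data in the past light cone of that point.

For diffusion at $h=0$, the $(\alpha,y)$ block of $\cH^\mu\ell_\mu$ is the quadratic form
\begin{equation}
 T\chi\,\ell_t\,\delta\alpha^2+2\,\delta\alpha\,\ell_\mu\delta y^\mu+m\,\ell_t|\delta y|^2 .
\end{equation}
This is positive if $m>2/(T\chi)$. The other blocks are positive by \eqref{eq:Bpos}. So \eqref{eq:causal} holds for all $\xi$ and for small $h$.

\paragraph{Mode spectrum:}
Around a homogeneous equilibrium with trivial sources, the linearised equations take the form
\begin{equation}
 (\cH^\mu\partial_\mu+\mathcal M)\,\delta\psi=0,\qquad
 \operatorname{Re}\,\delta\psi^\dagger\mathcal M\,\delta\psi=\operatorname{Re}\,\delta\xi^\dagger M_0\,\delta\xi .
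 \label{eq:lin}
\end{equation}
We apply the information-current argument of~\cite{GAH}. For a mode $e^{ip\cdot x}$ with $p_\mu=(-\omega,k_i)$, put $\ell=-\im p$. Contracting with $\delta\psi^\dagger$ and taking the real part gives
\begin{equation}
 \delta\psi^\dagger\cH^\mu\ell_\mu\,\delta\psi=-\operatorname{Re}\,\delta\xi^\dagger M_0\,\delta\xi\leq0 .
\end{equation}
By \eqref{eq:causal}, $\ell$ is not causal. Hence $\im\omega\leq|\im k|$ in every inertial frame.\footnote{This is the covariant condition of~\cite{HSSW}. We do not bound the phase velocity at small $k$, because gapped modes may oscillate at $k=0$.}

If $p$ is real, the same identity gives $\delta\xi=0$. The equation for $y$ then gives $\delta z=0$, which forces $p=0$. Thus every mode with real $k$ is strictly damped, except for a constant shift of $\alpha$. The zero frequency has no Jordan block, because $\delta\psi^\dagger\cH^t\delta\psi$ cannot grow. All the added modes are therefore gapped at $k=0$.

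\section{Causal completion of hydrodynamics}
\label{sec:full}

Hydrodynamics brings one new difficulty. A fluid can rotate in equilibrium, so the derivatives of $\beta_\mu$ are not fixed by $z$ and the sources. We deal with this by making the thermal vorticity a dynamical field. Its susceptibility must then be positive, whatever the hydrostatic coefficients of $L$ are.

\subsection{Relativistic hydrodynamics}
\label{sec:hydro}

The physical fields are $\cB=(\beta_\mu,\alpha)$, and their partners are $(X_{a\mu},\varphi_a)$. The sources are $(g,A)$ and $(g_a,A_a)$. We now have
\begin{equation}
\begin{aligned}
 z&=\sD\cB\equiv\left(\nabla_{(\mu}\beta_{\nu)},\ \nabla_\mu\alpha+\beta^\lambda F_{\lambda\mu}\right),\\
 \Phi_a&=\left(\tfrac12g_{a\mu\nu},\,A_{a\mu}\right)+\sD(X_a,\varphi_a).
\end{aligned}
\end{equation}
The field $\varphi_a$ is the gauge-invariant combination written as $\varphi_a+X_a\cdot A$ in~\cite{JK}. Local expressions may now also contain curvature and derivatives of $\beta_\mu$. The KMS transformation leaves $\cB$, $g$ and $A$ unchanged and acts as
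\begin{equation}
\begin{gathered}
 (g_a,A_a)\to(g_a,A_a)+i\pounds_{\beta_0}(g,A),\\
 X_a\to-X_a-i(\beta-\beta_0),\qquad \varphi_a\to-\varphi_a-i(\alpha-\alpha_0-\beta_0\cdot A),
\end{gathered}
\end{equation}
with constant $\beta_0^\mu$ and all right-hand sides evaluated at $-x$. It again induces the involution $\K$.

A hydrodynamic Lagrangian of order $N$ is defined by \eqref{eq:SK}. Its first-order part is the ideal-fluid action $\Phi_{a\mu}\cdot\partial(p\beta^\mu)/\partial\cB$, and $D$ is defined as before. The ideal equations of motion fix the time components of $z$ in terms of the spatial ones. On their solutions $z\cdot Dz$ is the leading entropy production. It is a sum of three squares, whose coefficients are the viscosities $\eta$, $\zeta$ and the conductivity $\sigma$, up to positive factors.

Let $\epsilon$ be the energy density, $v_s$ the speed of sound, and $\hat\chi$ the Hessian of $p/T$ with respect to $(-1/T,\alpha)$. Our assumptions are
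\begin{equation}
 T>0,\qquad\hat\chi>0,\qquad \epsilon+p>0,\qquad v_s<1,\qquad \eta,\zeta,\sigma>0 .
 \label{eq:hyp}
\end{equation}

\paragraph{Theorem:}
\emph{Let $L$ be a hydrodynamic Lagrangian of order $N\geq2$, and let $\cT$ be a compact set of values of $(T,\mu)$ on which \eqref{eq:hyp} holds. There is a local covariant Lagrangian $L_c$, with finitely many additional fields, that has the following properties for $(T,\mu)\in\cT$.}
\begin{enumerate}
\item \emph{It satisfies the SK conditions \eqref{eq:SK} exactly, with $\K$ extended to the additional fields. It is at most quadratic in the $a$-fields, and $\im L_c\geq0$ for all real values of the fields.}
\item \emph{Its classical equations are of first order and have an entropy current with non-negative divergence. There is $\delta>0$ such that they are symmetric hyperbolic and causal, for any fluid velocity, whenever the additional fields and finitely many derivatives of $F$ and of the curvature, including the zeroth, have rest-frame norm below $\delta$.}
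\item \emph{Around homogeneous equilibrium in flat space, all modes obey $\im\omega\leq|\im k|$ in every inertial frame. For real $k$ they obey $\im\omega<0$, except for the $d+2$ constant shifts of $\cB$.}
\item \emph{Eliminating the additional fields in the derivative expansion gives $L+O_{N+1}$, up to a divergence and a local redefinition of the hydrodynamic fields.}
\end{enumerate}

The rest of this section proves the theorem. By appendix~\ref{app:frame} we may assume that $D>0$.

\subsection{Vorticity as a dynamical field}

We introduce antisymmetric fields $\Omega_{\mu\nu}$ and $\Omega_{a\mu\nu}$, both of order one, and write $\Psi=(\beta,\alpha,\Omega)$ and $\Psi_a=(X_a,\varphi_a,\Omega_a)$. We extend the tensor component of $\sD$ to
\begin{equation}
 z_{\mu\nu}=\nabla_\mu\beta_\nu-\Omega_{\mu\nu},\qquad
 \Phi_{a\mu\nu}=\tfrac12g_{a\mu\nu}+\nabla_\mu X_{a\nu}-\Omega_{a\mu\nu}.
\end{equation}
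Under KMS we let $\Omega\to-\Omega$ and $\Omega_{a\mu\nu}\to\Omega_{a\mu\nu}+i(\Omega_{\mu\nu}-\nabla_{[\mu}\beta_{0\nu]})$. Then $\Phi_a$ and $\tP$ are still exchanged. Consider the Lagrangian
\begin{equation}
 L^+=L+i\,\Phi_{a[\mu\nu]}\cdot\tP_{[\mu\nu]} ,
 \label{eq:Lplus}
\end{equation}
where $L$ does not depend on the new fields. It satisfies \eqref{eq:SK}, and its matrix $D$ is positive definite on the enlarged space. We will match $L^+$ first.

The Ricci and Bianchi identities give
\begin{equation}
\begin{gathered}
 \nabla_\mu\beta_\nu=\Omega_{\mu\nu}+z_{\mu\nu},\qquad
 \nabla_\mu\alpha=-\beta^\lambda F_{\lambda\mu}+z_\mu,\\
 \nabla_\lambda\Omega_{\mu\nu}=-R_{\mu\nu\lambda\rho}\beta^\rho
 -\nabla_{[\lambda}z_{\mu]\nu}+\nabla_{[\mu}z_{\nu]\lambda}-\nabla_{[\nu}z_{\lambda]\mu}.
\end{gathered}
\label{eq:prolong}
\end{equation}
We abbreviate these as the operator identity $\nabla_\mu=\Gamma_\mu+\Pi_\mu\sD$. The matrix $\Gamma_\mu$ and the differential operator $\Pi_\mu$ depend only on the sources.

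Let $h$ now consist of $\Omega$, $F$, the Riemann tensor, and the derivatives of the last two. By \eqref{eq:prolong}, every local expression is a polynomial in $h$ and the derivatives of $\Phi_a$ and $z$. In particular, expressions in the physical fields are again algebraic modulo $I_z$. Appendix~\ref{app:data} gives \eqref{eq:ideals}. The derivation of \eqref{eq:N} and \eqref{eq:V} therefore applies to $L^+$, and yields an algebraic current $V$ of even order.

\paragraph{Positive susceptibility:}
The dependence of $V$ on $\Omega$ may have either sign. We change it using the freedom to add an identically conserved current to $\cN$. Let $W^\rho=T^4\Omega^{\rho\sigma}\beta_\sigma$. By \eqref{eq:prolong}, both $\pounds_\beta W$ and $\nabla\cdot\beta$ lie in $I_z$. Using $\nabla_\rho T=T^3\beta^\lambda\nabla_\rho\beta_\lambda$, we find, modulo $I_z$,
\begin{equation}
\begin{aligned}
 \nabla_\rho(\beta^\mu W^\rho-\beta^\rho W^\mu)&\equiv\beta^\mu\,\nabla\cdot W\\
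 &\equiv T^4\beta^\mu\left(\Omega^{\rho\sigma}\Omega_{\rho\sigma}+4\,|\Omega_{\rho\sigma}u^\sigma|^2-R_{\rho\sigma}\beta^\rho\beta^\sigma\right).
\end{aligned}
\end{equation}
The first two terms in the bracket add up to the positive norm $|\Omega|^2$, and the left-hand side is identically conserved. So for any constant $\Lambda$ we may replace
\begin{equation}
 V^\mu\ \to\ V^\mu+\Lambda\,T^4\beta^\mu\left(|\Omega|^2-R_{\rho\sigma}\beta^\rho\beta^\sigma\right),
 \label{eq:Lambda}
\end{equation}
with the corresponding change of $\cN$. Equations \eqref{eq:N} and \eqref{eq:V} continue to hold.

\paragraph{Hydrostatic action:}
Let $Y_j=\nabla_{(\mu_1}\cdots\nabla_{\mu_{j-1}}\Pi_{\mu_j)}z$ for $j\geq1$. This is the symmetrised $j$-th derivative of $\Psi$ plus lower derivatives of $\Psi$. At a point, and for fixed sources, $(\Psi,Y_1,Y_2,\ldots)$ are therefore independent linear coordinates on $\Psi$ and its derivatives. So we can write
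\begin{equation}
 \nabla^k z=\mathbb F_k\Psi+\sum_j m_{kj}Y_j ,
\end{equation}
where the matrices $\mathbb F_k$ and $m_{kj}$ depend only on the sources. Define differential operators $\mathcal C_k$ by $\mathcal C_kz=\nabla^kz-\sum_jm_{kj}Y_j$. Then $\mathcal C_k\sD=\mathbb F_k$ contains no derivatives. These operators take the place of $\partial^k{\rm d}$ in \eqref{eq:LVdiff}. In flat space with $F=0$, any value of $\Psi$ at a point extends to a solution of $\sD\Psi=0$, so $\mathbb F_k=0$ there.

The expression $\nabla\cdot V-(\partial V^\mu/\partial\Psi)\cdot\Pi_\mu z$ is algebraic and lies in $I_z$. Evaluating it at $Y_j=0$ shows that it equals $\sum_kc_k\cdot\mathcal C_kz$ with algebraic $c_k$. We define
\begin{equation}
 L_V=\frac{\partial V^\mu}{\partial\Psi}\cdot\Pi_\mu\Phi_a+\sum_kc_k\cdot\mathcal C_k\Phi_a .
\end{equation}
This is real, contains only odd orders, and satisfies \eqref{eq:LVprop}. The decomposition \eqref{eq:decomp} of $L^+$ follows as before. The part of $L_V$ that involves the dynamical $a$-fields is
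\begin{equation}
 \frac{\partial V^\mu}{\partial\Psi}\cdot(\nabla_\mu-\Gamma_\mu)\Psi_a+\sum_kc_k\cdot\mathbb F_k\Psi_a ,
 \label{eq:LVdyn}
\end{equation}
which is of first order in derivatives of the dynamical fields.

\subsection{Effective action}

Let $y=(y^{\mu\nu},y^\mu)$, with no symmetry imposed on $y^{\mu\nu}$, and define the remaining fields and $C^\mu$ as in section~\ref{sec:action}. We take $L_c$ to be \eqref{eq:Lc} with
\begin{equation}
 J\Phi=\iota\Phi+\tfrac12\,\Phi_{\mu\nu}\frac{\partial C^\mu}{\partial\beta_\nu}\,\xi .
 \label{eq:J}
\end{equation}
The second term accounts for the stress carried by the gapped fields. It will make the principal part symmetric.

The matrix $C^\mu$ commutes with $S$, so \eqref{eq:manifest} is still KMS invariant. The new term in $J\Phi$ lies in $\fm^2$ and does not enter \eqref{eq:linear}. Section~\ref{sec:match} used only these facts, equations \eqref{eq:ideals} and \eqref{eq:decomp}, the positivity of $D$, and the fact that local expressions are polynomials in $h$ and the derivatives of $\Phi_a$ and $\tP$. It therefore provides, for any $\Lambda$ and $m$, a matrix $M=M^\star$ with $M+M^{\rm T}>0$ and $\Leff\simeq L^++O_{N+1}$. This proves statement~1.

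It remains to eliminate $\Omega$ and $\Omega_a$. By a shift we may use $z_{[\mu\nu]}$ and $\Phi_{a[\mu\nu]}$ as variables. Through order $N$ they appear only in the last term of \eqref{eq:Lplus}. Their equations of motion therefore set them to zero up to $O_N$, leaving $L+O_{N+1}$. This proves statement~4.

\subsection{Stability and causality}

Let $\psi=(\Psi,\xi)$ and
\begin{equation}
 \cX^\mu=V^\mu+y^{\mu\nu}\beta_\nu+y^\mu\alpha+\tfrac12\xi\cdot C^\mu\xi .
\end{equation}
By \eqref{eq:LVdyn} and \eqref{eq:J}, the coefficient of $\nabla_\mu\Psi_a$ in $L_c$ is $\partial\cX^\mu/\partial\Psi$. Using $\nabla_\mu C^\mu=(z+\Omega)_{\mu\nu}\,\partial C^\mu/\partial\beta_\nu$, we also have
\begin{equation}
 Jz+\cK\xi=\iota z+\nabla_\mu(C^\mu\xi)-\tfrac12\Omega_{\mu\nu}\frac{\partial C^\mu}{\partial\beta_\nu}\xi .
\end{equation}
This differs from $\nabla_\mu(\partial\cX^\mu/\partial\xi)$ by terms without derivatives of $\psi$. All the classical equations thus have the form \eqref{eq:div}.

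\paragraph{Second law:}
Set the $a$-sources to zero and keep the part of $L_c$ that is linear in $(\Psi_a,\xi_a)$. On a classical solution it equals $\nabla_\mu(\Psi_a\cdot\partial\cX^\mu/\partial\Psi)$, for any $\Psi_a$ and $\xi_a$. Choose $\Psi_a=\Psi$ and $\xi_a=\xi$, so that $\Phi_a=z$. By \eqref{eq:LVprop} the same quantity is $\nabla\cdot V-\frac12\nabla_\mu(\xi\cdot C^\mu\xi)-\xi\cdot M\xi$. Therefore
\begin{equation}
 \nabla_\mu\left(V^\mu-\tfrac12\xi\cdot C^\mu\xi-\Psi\cdot\frac{\partial\cX^\mu}{\partial\Psi}\right)=\xi\cdot M\xi\geq0 .
\end{equation}

\paragraph{Causality:}
We check \eqref{eq:causal} at $\xi=h=0$, normalising $\ell_t=1$. There $\cH^\mu\ell_\mu$ splits into a block for $(\cB,y)$, a block for $\Omega$, and one block for each $f$. The field $\Omega$ decouples because $V$ has no term of order one. The $f$ blocks are positive by \eqref{eq:Bpos}. The $\Omega$ block is a fixed quadratic form plus $2\Lambda T^3|\delta\Omega|^2$, so it is positive for large $\Lambda$.

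With $b=(\beta_t,\alpha)$, the remaining block is
\begin{equation}
 \delta b\cdot\hat\chi\,\delta b+T(\epsilon+p)\,\delta\beta_i\delta\beta_i+2\,\ell_i\delta\beta_i\,\delta p
 +2\,\ell_\mu(\delta y^{\mu\nu}\delta\beta_\nu+\delta y^\mu\delta\alpha)+m|\delta y|^2 .
\end{equation}
We have $\partial p/\partial b=T(\epsilon+p,n)$ and $\hat\chi^{-1}\partial p/\partial b=\partial p/\partial(\epsilon,n)$. The Cauchy-Schwarz inequality then gives
\begin{equation}
 \delta p^2\leq T(\epsilon+p)\,v_s^2\;\delta b\cdot\hat\chi\,\delta b .
\end{equation}
Since $v_s<1$ and $|\vec\ell\,|\leq1$, the first three terms form a positive definite form in $\delta\cB$. The whole block is then positive for large $m$.

The set $\cT$ and the set of normalised causal covectors are compact, so $\Lambda$ and $m$ can be chosen uniformly. We choose them first, and then choose $\varepsilon$, $\tau$ and $M$ as in section~\ref{sec:match}. By continuity, \eqref{eq:causal} persists for $|\xi|,|h|<\delta$ with some $\delta>0$. By Lorentz covariance, $\delta$ does not depend on $u^\mu$. This proves statement~2.

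\paragraph{Mode spectrum:}
In flat space with $F=0$, the term $\mathbb F_k\Psi_a$ in \eqref{eq:LVdyn} vanishes. The term with $\Gamma_\mu$ reduces to $-\Omega_{a\mu\nu}\,\partial V^\mu/\partial\beta_\nu$. This is at least quadratic in $\Omega$, because the ideal stress tensor is symmetric. Apart from $M_0$, the only undifferentiated terms in the linearised equations come from $y_a^{\mu\nu}\Omega_{\mu\nu}-y^{\mu\nu}\Omega_{a\mu\nu}$. They contribute an antisymmetric part to $\mathcal M$, so \eqref{eq:lin} holds.

The argument of section~\ref{sec:stable} gives $\im\omega\leq|\im k|$, and $\delta\xi=\delta z=0$ for real $p$. If $p\neq0$, the equations $p_{(\mu}\delta\beta_{\nu)}=0$ and $p_\mu\delta\alpha=0$ give $\delta\cB=0$, and then $\delta\Omega=0$. If $p=0$, then $\delta\Omega=0$ and only the constant shifts of $\cB$ remain. This proves statement~3 and completes the proof of the theorem.

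\section{Discussion}
\label{sec:discussion}

We have shown that, under the conditions \eqref{eq:hyp}, every hydrodynamic SK action of finite order is the derivative expansion of a stable and causal one. The case $N=3$ supplies the second-order completion left open in~\cite{JK}, including the vorticity and curvature terms. The cycle of new instabilities described there does not occur, because the higher-order coefficients enter through $M$ and through the source dependence of $V$, and \eqref{eq:causal} is secured before $M$ is chosen. The given action may also be written in a BDNK frame. The indefinite part of its noise is then removed by appendix~\ref{app:frame}.

It follows that stability, causality and a non-negative imaginary part place no constraint on the coefficients beyond \eqref{eq:hyp} and \eqref{eq:SK}, as long as the gap is left free. This agrees with known bounds, which are stated in terms of a radius of convergence or a gap~\cite{HSSW,Gav}. In our construction the cost appears in \eqref{eq:G}: large higher-order coefficients call for a long relaxation time $\tau$. We have not tried to minimise $\tau$ or the number of fields. It also follows that non-Gaussian vertices in the infrared do not require non-Gaussian microscopic noise. They can all be generated by multiplicative Gaussian noise acting on gapped fields.

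The result has several limitations. The matching is at tree level. We have not renormalised the loops of the gapped fields or constructed the stochastic equations non-perturbatively, so we do not address the bounds on non-Gaussian noise distributions studied in~\cite{AB}. Non-linear causality is proved for the classical equations, on a fixed background, in a neighbourhood of local equilibrium whose size depends on $L$ and $\cT$. The strict inequality $\zeta>0$ excludes exactly conformal fluids, for which one would want a Weyl-invariant completion. Parity violation, anomalies and KMS symmetry at finite $\hbar$ are also left open.

\appendix

\section{Change of hydrodynamic frame}
\label{app:frame}

We show that $D$ can be made positive definite while preserving \eqref{eq:SK}. Write $X=(X_a,\varphi_a)$. For diffusion, take $\cB=\alpha$ and $X=\varphi_a$, and let $\sD$ act on their shifts as the gradient.

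Define a linear map $K$ by
\begin{equation}
 (K\Phi)^J=\frac{\partial^2(p\beta^\mu)}{\partial\cB_I\,\partial\cB_J}\,\Phi_{\mu I},
\end{equation}
where $I,J$ label the components of $\cB$. The variation of the ideal action with respect to $\cB$ is $K\Phi_a$. Its variation with respect to $X$ gives the ideal conservation equations, which equal $-Kz$. In the latter, the antisymmetric part of $\nabla_\mu\beta_\nu$ drops out because the ideal stress tensor is symmetric, and the terms in $F$ supply the Lorentz force. Our assumption on the transport coefficients says that $D$ is positive definite on $\ker K$.

For a constant $\kappa$, substitute
\begin{equation}
 \cB\to\cB'=\cB+i\kappa K\left(\Phi_a+\tfrac i2z\right),\qquad X\to X+\tfrac\kappa2K\Phi_a ,
\end{equation}
expand in derivatives, and truncate at order $N$. The sources are untouched, and the substitution is invertible order by order. It gives $\Phi_a'=\Phi_a+\frac\kappa2\sD K\Phi_a$, so the first two conditions in \eqref{eq:SK} are preserved.

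The combination $\Phi_a+\frac i2z$ is invariant under $\K$, so $\K\cB'=\cB'$. Since $\sD$ is odd under $\K$,
\begin{equation}
 \K\Phi_a'=\tP-\tfrac\kappa2\sD K\tP=\Phi'_a+iz' .
\end{equation}
The substitution therefore commutes with $\K$, and the third condition is preserved too.

The first-order part of $L$ is unchanged. Up to a divergence, the second-order part changes by
\begin{equation}
 i\kappa\,K\Phi_a\cdot K\left(\Phi_a+\tfrac i2z\right)-\tfrac\kappa2\,K\Phi_a\cdot Kz=i\kappa\,K\Phi_a\cdot K\tP .
\end{equation}
Thus $D\to D+\kappa K^{\rm T}K$. This is positive definite on the whole compact range of states for large $\kappa$. Otherwise, a limit of states and unit vectors as $\kappa\to\infty$ would give a unit vector $v\in\ker K$ with $v\cdot Dv\leq0$.

\section{Independent data}
\label{app:data}

We prove the statement used for \eqref{eq:ideals}. At a point, choose normal coordinates with $u=\partial_t$ and the radial gauge for $A$. Let $\mathcal J_k$ be the vector space of Taylor coefficients of degree $k$ of $(g,A,\beta,\alpha)$ and of degree $k-1$ of $\Omega$, subject to these gauge conditions. For diffusion keep only $A$ and $\alpha$. Local expressions in the physical fields are the ${\rm O}(d)$-covariant polynomials on $\bigoplus_{k\geq1}\mathcal J_k$, with coefficients smooth in the state.

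The symmetrised derivative $\nabla^{k-1}z$ is a linear function on $\mathcal J_k$ plus a polynomial in the lower $\mathcal J_l$. The linear function is onto. To see this, linearise around flat equilibrium with $\beta^\mu$ and $\alpha-\beta\cdot A$ fixed. Then
\begin{equation}
 z_{(\mu\nu)}=\frac1{2T}\partial_t\,\delta g_{\mu\nu},\qquad z_\mu=\frac1T\partial_t\,\delta A_\mu ,
\end{equation}
and $z_{[\mu\nu]}$ can be adjusted freely using $\Omega$. These can be arbitrary homogeneous polynomials of degree $k-1$. A linearised gauge transformation restores the gauge conditions without changing $z$.

Complete $\nabla^{k-1}z$ by the orthogonal projection of $\mathcal J_k$ onto the kernel of this linear function. The resulting change of variables is triangular and covariant, is smooth in the state, and has a polynomial inverse. So the symmetrised derivatives of $z$ are part of a system of independent polynomial coordinates.

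The symmetrised derivatives of $\Phi_a$ are further independent coordinates, because the $a$-sources and $\Omega_a$ are arbitrary. We may then trade $z$ for $\tP$. Unsymmetrised derivatives are combinations of symmetrised ones with curvature coefficients, so they generate the same ideals. Thus $I_a$ and $\tilde I$ are generated by disjoint sets of coordinates, and $\fm$ is generated by all the coordinates. Comparing monomials gives \eqref{eq:ideals}. Whenever a covariant expression is expanded in the generators of one of these ideals, its coefficients can be made covariant by averaging over ${\rm O}(d)$.

\end{document}
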